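\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\cross}{\operatorname{cross}}
\newcommand{\Vol}{\operatorname{Vol}}
\def\VF{\mathrm{VF}}
\def\VG{\mathrm{VG}}
\def\RF{\mathrm{RF}}
\def\bA{{\mathbb A}}
\def\LL{{\mathbb L}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\LgDP{\cL_{\rm gDP}}
\def\Lan{\cL_{\rm an}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{maintheorem}[subsubsection]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
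\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Definable equivalence relations on all $p$-adic fields]
{Uniform rationality of the Poincar\'e series of definable equivalence relations on all $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Hrushovski, Martin and Rideau and of Nguyen, Poincar\'e series of semi-algebraic and analytic equivalence relations are uniformly rational over local fields of large residue characteristic. In the analytic case the known denominators involve point counts over the residue field. We remove both the restriction on the residue characteristic and these point counts. One denominator $\prod_j(1-q^{a_j}T^b)$ serves for all $p$-adic fields, whatever their ramification. For large residue characteristic, the number of classes is an ordinary constructible motivic function of the parameters. Our main tool is an interpolation formula for constructible Presburger functions.
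\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Many counting problems over a local field, from solutions of congruences to subgroups and characters of groups, ask for the number of classes of a definable equivalence relation. Hrushovski, Martin and Rideau \cite{HMR} proved that the resulting Poincar\'e series are uniformly rational when the relation is semi-algebraic, and Nguyen \cite{Ng} extended this to analytic relations. Neither result compares the infinitely many fields of a given small residue characteristic. Moreover, in \cite{Ng} one divides by point counts over the residue field, and so leaves the usual ring of constructible motivic functions. We prove uniformity over all $p$-adic fields, and we show that this division is unnecessary.

\subsection{}
Let $K$ be a non-archimedean local field, with valuation ring $\cO_K$, maximal ideal $\cM_K$, normalized valuation $\ord$, and residue field $k_K$ of cardinality $q_K$ and characteristic $p_K$. Suppose that a formula $\varphi(x,y,m)$ defines, for each $K$ and each $m\in\NN$, an equivalence relation on a subset of $K^d$ with a finite number $a_{K,m}$ of classes. Put
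$$
P_{\varphi,K}(T)=\sum_{m\geq 0}a_{K,m}T^m .
$$

For congruence relations, rationality goes back to Igusa \cite{Ig} and Denef \cite{De}, and to Denef and van den Dries \cite{DD} in the analytic case. These series are given by $p$-adic integrals. Such integrals were studied uniformly for large $p$ by Pas \cite{Pas}, and uniformly in all $p$-adic fields by Cluckers and Halupczok \cite{CH}. A general $P_{\varphi,K}$ is not visibly an integral of this kind, because counting classes involves the reciprocals of their volumes.

For a fixed $p$-adic field, rationality for general $\varphi$ is proved in \cite{HMR}, and in Cluckers' appendix to that paper for the subanalytic language. The uniform result \cite[Main Theorem 1.3.2]{Ng} states that, for large $p_K$,
\begin{equation}\label{eq:old}
P_{\varphi,K}(T)=\frac{G_K(T)}{\#Y(k_K)\prod_{j}(1-q_K^{a_j}T^{b_j})}.
\end{equation}
Here $Y$ is a ring formula, $a_j\in\ZZ$, and $G_K$ is a polynomial of bounded degree whose coefficients are signed point counts. In the semi-algebraic case, elimination of imaginaries replaces $\#Y(k_K)$ by a fixed integer times a power of $q_K$ \cite{HMR}.

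\subsection{}
We work in a language $\cL$ with properties (P), (S) and (R) from Section \ref{sec:ax}. The main examples are the generalized Denef--Pas language and its analytic expansion $\Lan$. For these, \emph{almost all $K$} means all local fields of characteristic zero and all those of large positive characteristic. The axiomatic setting of \cite{Ng} is discussed in Remark \ref{rem:compare}.

\begin{maintheorem}\label{main1}
Assume {\rm(P)} and {\rm(S)}. There are integers $b,N\geq1$ and $a_1,\dots,a_k\geq0$ such that, for almost all $K$,
$$
P_{\varphi,K}(T)\prod_{j=1}^k(1-q_K^{a_j}T^b)
$$
is a polynomial in $\ZZ[T]$ of degree at most $N(1+\ord N)$.

If {\rm(R)} also holds, there are ring formulas $X_i^+$, $X_i^-$ such that, for large $p_K$,
\begin{equation}\label{eq:new}
P_{\varphi,K}(T)=\frac{\sum_{i=0}^N\big(\#X_i^+(k_K)-\#X_i^-(k_K)\big)T^i}{\prod_{j=1}^k(1-q_K^{a_j}T^b)}.
\end{equation}
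\end{maintheorem}

In the two main examples, the real parts of the poles of $P_{\varphi,K}(q_K^{-s})$ thus lie in one finite set of rational numbers as $K$ runs over all $p$-adic fields. This applies for instance to the series counting conjugacy classes of $G(\cO_K/\cM_K^m)$, for any closed subgroup scheme $G$ of $\mathrm{GL}_d$ over $\ZZ$; compare \cite{BDOP} for Chevalley groups and large $p_K$. For unramified fields, \eqref{eq:new} holds with no prime excluded (Proposition \ref{prop:unram}). Main Theorem \ref{main2} treats arbitrary parameters in place of $m$. We obtain nothing in small positive characteristic.

\begin{remark}
The linear growth of the degree is optimal. For the relation $\ord(2x-2y)\geq m$ on $\cO_K$, the series is
$$
\frac{1-q_KT+(q_K-1)T^{1+\ord 2}}{(1-T)(1-q_KT)}.
$$
The numerator in \cite{Ng} is written with one fixed sign for each power of $T$, but differences are needed there as well. Indeed, take $a_{K,0}=\#E(k_K)$ for an elliptic curve $E$ over $\QQ$, and $a_{K,m}=q_K+1$ for $m>0$. Then $P_{\varphi,K}(\infty)=\#E(k_K)-q_K-1$ takes both signs, whereas fixed signs would prevent this.
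\end{remark}

The proof starts, like \cite{Ng} and the appendix of \cite{HMR}, by giving mass one to each class. This introduces denominators, but we use the resulting formula only to find linear recurrences in the value group parameters. The recurrences express the number of classes through its values at small parameters. There the quotient is described by few digits and can be counted without division. We do not use elimination of imaginaries in valued fields, nor the integration theory of \cite{Ng}.

Section \ref{sec:lang} contains the axioms and examples, Section \ref{sec:con} the interpolation formula, and Section \ref{sec:proof} the general statements and their proofs.

\section{Analytic languages}\label{sec:lang}

\subsection{}
We recall the language of \cite{CH}, state three axioms for its expansions, and verify them for analytic structures.

\subsection{The generalized language of Denef--Pas}
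Every local field comes with a uniformizer $\varpi$. The language $\LgDP$ has a sort $\VF$ for the field, a sort $\VG$ for the ordered group $\ZZ$, and for each $n\geq1$ a sort $\RF_n$ for the ring
$$
\cO_K/n\cM_K=\cO_K/\cM_K^{\lambda(n)},\qquad \lambda(n)=1+\ord n .
$$
It has symbols for $\ord$ and for the maps $\ac_n(x)=x\varpi^{-\ord x}\bmod n\cM_K$. A formula mentions only finitely many $n$, and we discard the fields in which one of them vanishes. Put $\rv_n(x)=(\ord x,\ac_nx)$ and $\rv_n(0)=(0,0)$. For $x\neq x'$,
\begin{equation}\label{eq:rv}
\rv_n(x)=\rv_n(x')\iff \ord(x-x')\geq \ord x+\lambda(n).
\end{equation}
The map $\cross_n:\VG\to\RF_n$, sending $\gamma\geq0$ to the class of $\varpi^\gamma$ and $\gamma<0$ to $0$, is definable.

The letter $R$ always denotes a finite product of sorts $\RF_n$, and $S$ a product $R\times\VG^b$; they may change from one statement to the next. We call these sorts auxiliary. For large $p_K$ we identify $R$ with a power of $k_K$. A ball is a coset of some $\cM_K^\mu$, and $\Vol$ is the Haar measure with $\Vol(\cO_K)=1$. On $\ZZ^b$ we use the maximum norm.

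\subsection{Expansions of the language: an axiomatic approach}\label{sec:ax}
Fix a language $\cL\supset\LgDP$ with the same sorts, and a class $\cK$ of local fields with $\cL$-structure. Fix also one of two meanings for \emph{almost all $K$}:
\begin{itemize}
\item[(I)] all $K\in\cK$ whose characteristic is zero or large enough;
\item[(II)] all $K\in\cK$ with $p_K$ large enough.
\end{itemize}
Definable means $\cL$-definable without parameters. Assertions about definable sets are meant to hold in almost all $K$, with a bound depending on the formulas. Subscripts denote fibers, and we often omit $K$.

A \emph{truncation} is a Presburger map $\tau:\ZZ^b\times\NN_{>0}\to\ZZ^c$ such that $|\tau(\gamma,\lambda)|\leq C\lambda$ for some constant $C$.

\begin{defn}\label{def:ax}
We consider the following properties.
\begin{itemize}
\item[(P)] For each definable $W\subset Y\times\VF\times S$ there are $n$ and a definable family of nonempty finite sets $C_y\subset K$, of bounded size, such that $W_{y,x}$ depends only on $y$ and $(\rv_n(x-c))_{c\in C_y}$.
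\item[(S)] For each definable $W\subset\VG^b\times R$ there are $n$ and a truncation $\tau$ such that, in each field, $W_\gamma$ depends only on $\tau(\gamma,\lambda(n))$.
\item[(R)] Each definable subset of a power of $\RF_1$ is given, for large $p_K$, by one ring formula. Each finite field of large characteristic is the residue field of a member of $\cK$ of positive characteristic.
\end{itemize}
\end{defn}

\begin{remark}\label{rem:split}
For fixed $\lambda$ a truncation takes finitely many values. So (S) implies that, for large $p_K$, a definable subset of $\VG^b\times R$ is a finite union of products of a Presburger set and a definable subset of $R$. In particular a definable element of $\VG$ takes finitely many values. The same holds when $p_K$ and the ramification index are fixed.
\end{remark}

\begin{remark}\label{rem:compare}
The setting of \cite[Main Theorem 1.3.2]{Ng} is convention (II), and its hypotheses include (R). They also include finite $b$-minimality. This gives (P), because definable maps from auxiliary sorts to $K$, such as the centers of cells, then have finite image \cite{CL15}. Finally, the splitting assumed in \cite{Ng} gives (S), provided each definable element $\kappa$ of $\VG$ stays bounded as $K$ varies. This proviso is already necessary for \eqref{eq:old}, as the series $(1-T)^{-1}+T^{|\kappa|}$ shows. We do not need the Jacobian property.
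\end{remark}

\subsection{Analytic expansions}
Let $\Lan$ be $\LgDP$ together with field inversion and a function symbol for each series
$$
f\in\ZZ[\xi_1,\dots,\xi_i][[\rho_1,\dots,\rho_j]].
$$
This symbol is interpreted as the sum of the series on $\cO_K^i\times\cM_K^j$, and as zero elsewhere. The analytic functions over $\ZZ[[t]]$ used in \cite{Ng} are the case $j=1$, $\rho_1=t$. They are covered by (2) below when $t=\varpi$, and by (1) when $t\in\cM_K$ is treated as a parameter.

\begin{thm}\label{thm:ex}
Let $\cK$ consist of all local fields with a uniformizer. Then {\rm(P)}, {\rm(S)} and {\rm(R)} hold
\begin{enumerate}
\item for $\LgDP$ and for $\Lan$, under convention {\rm(I)};
\item for $\Lan$ with a constant for $\varpi$, under convention {\rm(II)}.
\end{enumerate}
\end{thm}

\begin{proof}
This combines known results; (S) is a form of the weak orthogonality of \cite[Section 5]{CH}. A model of the sentences true in almost all $K$ is a henselian field of characteristic zero, with separated analytic structure in the analytic cases \cite[Section 4.4]{CLip}. Valued field quantifiers can be eliminated relative to the leading term sorts $K^\times/(1+n\cM_K)$, by \cite[Section 5]{CH} and \cite[Theorem 6.3.7]{CLip}. This persists when these sorts are enriched by the $\ac_n$ \cite[Appendix A]{Ri}. So every formula is equivalent to one of the form
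$$
\psi(\rv_nf_1,\dots,\rv_nf_l,\sigma).
$$
Here the $f_i$ are terms, $\sigma$ lists the auxiliary variables, and $\psi$ uses only the auxiliary sorts, with the Presburger structure, the ring operations, the reduction maps and the maps $\cross_n$.

These fields are $1$-h-minimal \cite[Section 6]{CHR}. By \cite[Proposition 2.3.2]{CHRV}, the map $x\mapsto(\rv_nf_i(x,y))_i$ therefore depends only on $(\rv_{n'}(x-c))_{c\in C}$, for some $n'$ and some finite $y$-definable set $C$. Compactness gives (P).

For (S) and (R), the $f_i$ are closed terms. In case (1), induction on terms shows that a closed term is a fixed rational number for large $p_K$, and an element of $\QQ_p$ depending only on $p$ when $K\supset\QQ_p$. So its $\rv_n$ is that of one of finitely many rational numbers, and it can be defined from the ring operations and the maps $\cross_{n'}$. In case (2), a closed term equals $g(\varpi)$ for large $p_K$, with $g\in\ZZ[1/N]((t))$ fixed, so its order and angular component are constant. In both cases we can omit the $f_i$. For large $p_K$ the map $\cross_n$ is the characteristic function of $\{0\}$, which gives (R).

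We prove (S) by induction on $\psi$. Let $\theta(\gamma,\delta)$ be a Presburger formula and $C$ a constant. By quantifier elimination, the set of $\delta$ with $|\delta|\leq C\lambda$ and $\theta(\gamma,\delta)$ is determined by a congruence class of $\gamma$ and by finitely many linear forms in $\gamma$, cut off at $\pm C'\lambda$. So it is determined by a truncation. This shows that $n$ may be replaced in (S) by any multiple. It also handles a quantifier over $y\in\VG$, because $\bigcup_yW_{\gamma,y}$ depends only on the set of values of $y\mapsto\tau(\gamma,y,\lambda(n))$. Presburger formulas, formulas in the rings, the graph of $\cross_n$, Boolean operations and quantifiers over the rings are immediate.
\end{proof}

\section{Constructible functions and interpolation}\label{sec:con}

\subsection{}
Our formulas have two ingredients: constructible Presburger functions, and counts over the residue rings. We treat them in turn.

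\subsection{Constructible Presburger functions}
Following \cite{CL08}, put
$$
\bA=\ZZ\big[\LL,\LL^{-1},(1-\LL^{-i})^{-1}:i>0\big].
$$
For a Presburger set $X$, let $\cP(X)$ be the ring of functions $X\to\bA$ generated by the constants and by $\alpha$ and $\LL^\alpha$, for Presburger functions $\alpha:X\to\ZZ$. A subscript $K$ means evaluation at $\LL=q_K$. For a definable set $Z$, let $\cP(Z)$ consist of the composites of elements of $\cP(\ZZ^b)$ with definable maps $Z\to\VG^b$.

\begin{lem}\label{lem:sum}
Let $X\subset\ZZ^b\times\ZZ^c$ and $\alpha:X\to\ZZ$ be Presburger. There is $\Phi\in\cP(\ZZ^b)$ such that $\Phi_K(\gamma)=\sum_{y\in X_\gamma}q_K^{\alpha(\gamma,y)}$ whenever the sum is finite.
\end{lem}

\begin{proof}
If the sum is finite, then $\{y\in X_\gamma:\alpha(\gamma,y)\geq-j\}$ is finite for every $j$. This is a Presburger condition on $\gamma$. Under it these sets have diameter $O(j)$, so the sum converges for every real $q>1$. A function in $\cP$ which is summable in $y$ for all $q>1$ has its sum in $\cP$, by \cite[Section 4.5]{CL08}. Put $\Phi=0$ where the condition fails.
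\end{proof}

\begin{lem}\label{lem:rec}
Let $\Phi(\gamma,m,\delta)$ be in $\cP(\ZZ^b\times\ZZ\times\ZZ^c)$. There are positive integers $C,D,e,J$ and Presburger functions $\ell_1,\dots,\ell_J$ of $\gamma$ with the following property. Let $\Lambda\geq1$ and $|\delta|\leq\Lambda$, and let $I\subset\ZZ$ be an interval at distance at least $C\Lambda$ from every $\ell_j(\gamma)$. Then, along any progression in $I$ of difference $\pm D$, the values $\Phi(\gamma,m,\delta)$ satisfy the linear recurrence with characteristic polynomial
$$
\chi(X)=\prod_{a=-e}^{e}(X-\LL^a)^e .
$$
\end{lem}

\begin{proof}
The Presburger functions occurring in $\Phi$ are affine on the pieces of a finite partition, given by affine inequalities and by congruences modulo some $D$. Take $D$ so that it also clears the denominators of these affine functions. An inequality involving $m$ compares $m$ with $\ell(\gamma)+\ell'(\delta)$, for rational affine $\ell,\ell'$. Let the $\ell_j$ be $0$ and the functions $\lfloor\ell\rfloor$. For large $C$, each progression as in the statement stays in one piece. Its $k$-th value is then a sum of terms $F(k)\LL^{ak}$, where $F\in\bA[X]$, $a\in\ZZ$, and both $\deg F$ and $|a|$ are bounded in terms of $\Phi$.
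\end{proof}

The next result is the key to removing denominators. Its coefficients and its interpolation points do not depend on $\delta$. It therefore applies to every linear combination of the functions $\Phi_K(\cdot,\delta)$ with $|\delta|\leq\Lambda$, however little we know about that combination.

\begin{prop}\label{prop:interp}
Let $\Phi\in\cP(\ZZ^b\times\ZZ^c)$. There are finitely many $\kappa_i\in\cP(\ZZ^b\times\NN_{>0})$ and truncations $g_i:\ZZ^b\times\NN_{>0}\to\ZZ^b$ such that
$$
\Phi(\gamma,\delta)=\sum_i\kappa_i(\gamma,\Lambda)\,\Phi(g_i(\gamma,\Lambda),\delta)\qquad\text{whenever }|\delta|\leq\Lambda .
$$
\end{prop}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. Write the first group of variables as $(\gamma,m)$, and apply Lemma \ref{lem:rec}. Let $h=\deg\chi$, and define $\theta_i(k)\in\bA$ by $X^k\equiv\sum_{i<h}\theta_i(k)X^i \bmod\chi$.

We first check that $\theta_i\in\cP(\NN)$. The elements $\LL^a-\LL^{a'}$, $a\neq a'$, are units of $\bA$. So $\bA[X]/(\chi)$ is the product of the rings $\bA[X]/(X-\LL^a)^e$, in which
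$$
X^k=\sum_{v<e}\binom kv\LL^{a(k-v)}(X-\LL^a)^v .
$$
On each class modulo $v!$, the function $\binom kv$ is an integer polynomial in $\lfloor k/v!\rfloor$. Hence $\theta_i\in\cP(\NN)$.

Given $(\gamma,m,\Lambda)$, let $j$ be the least index for which $\ell_j(\gamma)$ is nearest to $m$. Write
$$
m=\ell_j(\gamma)\pm(\varepsilon+kD),\qquad \varepsilon,k\geq0,
$$
with $k=0$ if $|m-\ell_j(\gamma)|<C\Lambda$, and with $C\Lambda\leq\varepsilon<C\Lambda+D$ otherwise. All these data are Presburger functions of $(\gamma,m,\Lambda)$. Then
\begin{equation}\label{eq:step}
\Phi(\gamma,m,\delta)=\sum_{i<h}\theta_i(k)\,\Phi\big(\gamma,\ell_j(\gamma)\pm(\varepsilon+iD),\delta\big).
\end{equation}
This is trivial if $k<h$. Otherwise Lemma \ref{lem:rec} applies to the interval between $\ell_j(\gamma)\pm\varepsilon$ and $m$, by the choice of $j$.

Now apply the induction hypothesis to
$$
\Phi'\big(\gamma,(\delta,j,\varepsilon')\big)=\Phi(\gamma,\ell_j(\gamma)+\varepsilon',\delta),
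$$
extended by zero for $j\notin[1,J]$. In \eqref{eq:step} the triples $(\delta,j,\pm(\varepsilon+iD))$ are bounded by a fixed multiple $C'\Lambda$. Substituting gives a formula of the required shape, with points $(g',\ell_j(g')\pm(\varepsilon+iD))$, where $g'=g'(\gamma,C'\Lambda)$ is a truncation. These points are $O(\Lambda)$, since Presburger functions grow at most linearly.
\end{proof}

\subsection{Counting over the residue rings}

\begin{defn}
A \emph{residual family} $Q$ over a definable set $Z$ is a definable set $E\subset Z\times R\times R$ such that each $E_z$ is an equivalence relation on a subset of $R$. We write $Q_z$ for its finite set of classes. We call $Q$ \emph{plain} in $K$ if each $E_{K,z}$ is the equality relation on its domain.
\end{defn}

We use two facts about a pseudo-finite field $F$; see \cite{CDM} and \cite{ChH}.
\begin{itemize}
\item[(F1)] A finite subset of $F$ definable over a subfield is algebraic over that subfield.
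\item[(F2)] A definable family does not contain infinitely many disjoint nonempty sets with the same Zariski closure.
\end{itemize}
The second holds because, by the estimates of \cite{CDM}, the members of a definable family whose closure has dimension $d$ have between $C^{-1}q^d$ and $Cq^d$ points. The next lemma is a counting form of geometric elimination of imaginaries in such fields, cf.\ \cite{Hr}.

\begin{lem}\label{lem:ff}
Let $E_y$ be a family of relations given by a ring formula. There is a ring formula $X$ such that, in every finite field $k$ and for every $y$ for which $E_y$ is an equivalence relation on a subset of $k^d$, the number of classes is $\#X_y(k)$.
\end{lem}

\begin{proof}
Work in a saturated pseudo-finite field, and let $e$ be the $E_y$-class of $x$. Let $v$ list the coefficients of the reduced Gr\"obner basis of the ideal of polynomials vanishing on $e$. Automorphisms fixing $y$ and preserving $e$ fix $v$. So $v=f(y,x)$ for a definable function $f$ which is constant on classes. By (F2), $e$ has finitely many conjugates over $(y,v)$. Hence $(y,x)$ lies in a definable union of classes on which each fiber of $f(y,\cdot)$ contains at most $D$ classes, for some $D$.

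By compactness, finitely many such sets, which we make disjoint, suffice in all large finite fields. On each of them the number of classes is
$$
\sum_{j=1}^D\#\{v: \text{the fiber over $v$ contains at least $j$ classes}\}.
$$
Take for $X_y$ the disjoint union of all these sets of $v$. In the finitely many remaining fields the number of classes is bounded, and we use tuples of zeros and ones.
\end{proof}

\section{Uniform rationality for definable equivalence relations}\label{sec:proof}

\subsection{}
From now on we assume (P) and (S). Let $\sim_z$ be a definable family of equivalence relations on sets $X_z\subset K^d\times S$, where $z$ runs over a definable set $Z$. Suppose that the number $a_{K,z}$ of classes is always finite. The first part of Main Theorem \ref{main1} holds with parameters.

\begin{thm}\label{thm:param}
Let $Z=Y\times\NN$. There are integers $b\geq1$, $a_1,\dots,a_k\geq0$ and a definable function $\Delta:Y\to\NN$ such that, for almost all $K$ and all $y\in Y_K$,
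$$
\prod_{j=1}^k(1-q_K^{a_j}T^b)\sum_{m\geq0}a_{K,(y,m)}T^m
$$
is a polynomial of degree at most $\Delta_K(y)$.
\end{thm}

For general $Z$ we prove the following.

\begin{maintheorem}\label{main2}
Assume also {\rm(R)}. There are finitely many $\kappa_i\in\cP(Z)$ and residual families $Q_i$ over $Z$ such that, for almost all $K$ and all $z\in Z_K$,
$$
a_{K,z}=\sum_i\kappa_{i,K}(z)\cdot\#Q_{i,K,z}.
$$
The $Q_i$ are plain for large $p_K$. Thus, for large $p_K$, the function $z\mapsto a_{K,z}$ is the specialization of a constructible motivic function.
\end{maintheorem}

So, under (R), the localization in \cite[Main Theorem 4.1.2]{Ng} is not needed. Note that the $\kappa_i$ may take negative values: we use the ring of constructible functions, not the semi-ring.

\subsection{Boxes and reduction to finite level}
The next two lemmas are a standard form of cell decomposition. The use of averages is taken from \cite[Lemmas 2.5.3 and 2.5.4]{CHR} and \cite{CHRV}.

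\begin{lem}\label{lem:label}
For a definable family of finite sets $C_y\subset K$ of size at most $N$, there is a definable family of injections $C_y\to R$.
\end{lem}

\begin{proof}
Suppose $\#C_y\geq2$. Let $c_0$ be the average of $C_y$, let $\beta=\min_{c\in C_y}\ord(c-c_0)$, and let $n=N!$. The map $c\mapsto(c-c_0)\varpi^{-\beta}\in\RF_n$ is definable. Its values sum to zero and one of them is a unit. Since $\#C_y\neq0$ in $\RF_n$, it is not constant. Apply induction on $N$ to the family of its fibers.
\end{proof}

\begin{lem}\label{lem:cell}
Let $W\subset Y\times\VF^d\times S$ be definable. There are $n$ and definable maps $\eta:Y\times\VF^d\to R$ and $c_i:Y\times\VF^{i-1}\times R\to\VF$ such that, with
$$
\rho_y(x)=\Big(\eta(y,x),\big(\rv_n(x_i-c_i(y,x_{<i},\eta(y,x)))\big)_{i\leq d}\Big),
$$
the following hold.
\begin{enumerate}
\item The set $W_{y,x}$ depends only on $y$ and $\rho_y(x)$.
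\item The fiber of $\rho_y$ over any of its values $(\xi,\zeta)$ is the whole \emph{box}
$$\{x:\rv_n(x_i-c_i(y,x_{<i},\xi))=\zeta_i\text{ for all }i\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Both properties persist when $n$ is replaced by a multiple. Let $d=1$. Take $C_y$ and $n_0$ from (P), with $\#C_y\leq N$, and put $n=n_0N!$. Let $c(x)$ be the average of the points of $C_y$ nearest to $x$. Then
$$
\ord(x-c(x))\geq\max_{c\in C_y}\ord(x-c)-\ord N!.
$$
By \eqref{eq:rv}, the equality $\rv_n(x'-c(x))=\rv_n(x-c(x))$ implies $\rv_{n_0}(x'-c)=\rv_{n_0}(x-c)$ for all $c\in C_y$. It therefore implies $c(x')=c(x)$ and $W_{y,x'}=W_{y,x}$. Let $\eta$ be the label of $c(x)$ among the averages of subsets of $C_y$, as given by Lemma \ref{lem:label}.

For $d>1$, write $x=(x',x_d)$. The case $d=1$ over $Y\times\VF^{d-1}$ gives maps $\rho'_{y,x'}$ on $K$. Apply induction to the family, indexed by $(y,x')$, which records the image of $\rho'_{y,x'}$ and the set of pairs $(\rho'_{y,x'}(x_d),\sigma)$ with $\sigma\in W_{y,x}$. Combine the resulting map with $\rho'$, and pass to a common $n$.
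\end{proof}

By induction on $d$, definable sets and functions are Borel, since a definable set is a countable union of boxes whose centers have fewer variables. By Fubini's theorem, a box with $\zeta_i=(\gamma_i,\xi_i)$ has volume $\prod_iq_K^{-\gamma_i-\lambda(n)}$ if all $\xi_i\neq0$, and volume zero otherwise. Taking for $Y$ the auxiliary coordinates of $Z$ in the lemma gives the following.

\begin{cor}\label{cor:aux}
For each definable $W\subset Z\times S$ there is a definable map $(s,\gamma):Z\to R\times\VG^b$ on whose fibers $W_z$ is constant.
\end{cor}

\begin{lem}\label{lem:dim}
Let $X\subset Y\times\VF^d$ be definable.
\begin{enumerate}
\item Each $X_y$ has nowhere dense boundary.
\item If $d\geq1$ and each $X_y$ has empty interior, there is a definable family of injections $X_y\to K^{d-1}\times R$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d$; assertion (1) is trivial for $d=0$. Apply (P) to the last variable, to get $n$ and sets $C_{y,x'}$ of size at most $N$.

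(1) Let $U\subset K^{d-1}$ be open and nonempty, and let $B$ be a ball. Choose disjoint balls $B_0,\dots,B_N\subset B$. Each $C_{y,x'}$ misses one of them. By induction we can shrink $U$ so that one $B_j$ misses $C_{y,x'}$ for all $x'\in U$. Take a ball $B'\subset B_j$ on which $\rv_n(\cdot-c)$ is constant for every $c\notin B_j$, and fix $v\in B'$. On $U\times B'$ we have $x\in X_y$ if and only if $(x',v)\in X_y$. By induction we can shrink $U$ again so that $U\times B'$ is contained in $X_y$ or disjoint from it.

(2) Lemma \ref{lem:label} handles the points with $x_d\in C_{y,x'}$. The others lie in $X'_y\times K$, where $X'_y$ is the set of $x'$ such that $X_{y,x'}$ contains a ball. Suppose that $X'_y$ has interior. By Baire's theorem, $\{x':B\subset X_{y,x'}\}$ is somewhere dense for some ball $B$. By (1) this set has interior, and then so does $X_y$, a contradiction. So $X'_y$ is empty if $d=1$, and induction applies to it if $d>1$.
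\end{proof}

Say that the family $\sim_z$ has \emph{level} $r$, for a definable $r:Z\to\NN_{>0}$, if $X_z\subset\cO_K^d$ and each class is a union of cosets of $(\cM_K^{r(z)})^d$.

\begin{lem}\label{lem:level}
There is a definable family of some level $r$ with the same numbers $a_{K,z}$.
\end{lem}

\begin{proof}
A disjoint union of two families with a level can be realized as one such family, by adding coordinates. We use induction on $d$. Replacing $x\notin\cO_K$ by $1/x$, and recording this in $S$, we may suppose that $X_z\subset\cO_K^d\times S$.

Call a class thick if its fiber over some $\sigma\in S$ has interior. If $d=0$, all classes are thick. There are finitely many classes, so by Lemma \ref{lem:dim}(1) the union of the other classes has fibers with empty interior. Lemma \ref{lem:dim}(2) and induction deal with that union. We may thus assume that all classes are thick.

There is a locally constant definable surjection onto $S$ from an open subset of a power of $\cO_K$: use the residue maps, and $(x,y)\mapsto\ord x-\ord y$. After pulling back, every class is a subset of a power of $\cO_K$ and has interior. Let $r(z)\geq1$ be least such that each class contains a coset modulo $\cM_K^{r(z)}$. Keep from each class the union of the cosets of this kind that it contains.
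\end{proof}

From now on we suppose that our family has level $r$.

\subsection{Weights on equivalence classes}
The weights in the next proof simplify the multiballs of Cluckers \cite[Appendix]{HMR} and Nguyen \cite{Ng}.

\begin{prop}\label{prop:count}
There is a definable $W\subset Z\times S$ with the following property. Let $(s,\gamma):Z\to R\times\VG^b$ be any definable map on whose fibers $W_z$ is constant. Then
$$
a_{K,z}=A_K(s(z),\gamma(z))
$$
for a function $A_K$ which vanishes off the image of $(s,\gamma)$. Moreover:
\begin{enumerate}
\item There are $n$, $C$ and $\Phi\in\cP(\ZZ^b\times\ZZ^c)$ such that, for almost all $K$ and all $\xi\in R$, the function $A_K(\xi,\cdot)$ is a $\QQ$-linear combination of the functions $\Phi_K(\cdot,\delta)$ with $|\delta|\leq C\lambda(n)$.
\item Under {\rm(R)}, and for large $p_K$, the function $A_K$ depends only on $k_K$.
\end{enumerate}
\end{prop}

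\begin{proof}
For $x\in X_z$ and $i\leq d$, let $F_i\subset\cO_K$ be the set of $v$ such that $(x_1,\dots,x_{i-1},v)$ extends to a point of the class of $x$. It depends only on that class and on $x_{<i}$. Let $F_i^\circ$ be the union of the largest balls contained in $F_i$, say $\nu_i$ cosets of $\cM_K^{\mu_i}$. Put
$$
w(z,x)=\prod_{i=1}^d\frac{\mathbf 1_{F_i^\circ}(x_i)}{\Vol(F_i^\circ)} .
$$
Integrating over $x_d,\dots,x_1$ in turn shows that $w$ has integral $1$ on each class. Hence $a_{K,z}=\int_{X_z}w$. On the definable set $X^\circ$ where $w\neq0$, we have $w=q_K^\beta/\prod_i\nu_i$ with $\beta=\sum_i\mu_i$.

We claim that $\nu_i$ is counted by a residual family over $X^\circ$. Apply (P) to $F_i$, getting $n$ and $C_{z,x}$. For $v\in F_i^\circ$, the ball $v+\cM_K^{\mu_i-1}$ is not contained in $F_i$. So $\rv_n(\cdot-c)$ is nonconstant on it for some $c\in C_{z,x}$, and \eqref{eq:rv} gives $\ord(v-c)\geq\mu_i-\lambda(n)$. Thus each of the $\nu_i$ balls has the form
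$$
c+\varpi^{\mu_i-\lambda(n)}\zeta+\cM_K^{\mu_i},\qquad c\in C_{z,x},\ \zeta\in\RF_n.
$$
This ball depends definably on $(c,\zeta,\mu_i)$. Label $c$ by Lemma \ref{lem:label}, keep the pairs whose ball lies in $F_i$, and identify pairs giving the same ball. This proves the claim. Taking products, $\prod_i\nu_i=\#Q_{z,x}$ for a residual family $Q$ over $X^\circ$.

By Corollary \ref{cor:aux}, $Q_{z,x}$ depends only on the value of a definable map $g$ from $X^\circ$ to auxiliary sorts. Apply Lemma \ref{lem:cell} over $Z$ to the graph of $(g,\beta)$. Then $X_z^\circ$ is a countable disjoint union of boxes on which $g$ and $\beta$ are constant. To each of these boxes of positive volume $q_K^{-j}$, attach the tuple $\omega=(\rho_z,g,\alpha)$ with $\alpha=\beta-j$. Let $W_z$ be the set of these tuples. Then
\begin{equation}\label{eq:weights}
a_{K,z}=\sum_{\omega\in W_z}\frac{q_K^{\alpha(\omega)}}{\#Q_\omega}.
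\end{equation}

Given $(s,\gamma)$, regard $W$ as a definable family over $R\times\VG^b$, empty off the image, and define $A_K$ by the right side of \eqref{eq:weights}. This formula involves only definable subsets of auxiliary sorts. So (2) follows from Remark \ref{rem:split} and (R).

For (1), split $\omega$ into its ring coordinates $\xi'$ and its $\VG$-coordinates $\gamma'$, one of which is $\alpha$. Consider the function of $(\xi,\gamma,\xi',\gamma')$ which is $1/\#Q_\omega$ if $\omega\in W_{\xi,\gamma}$, and zero otherwise. Apply (S) to the set defining $Q$ over $W$. It shows that this function has the form $e_K(\xi,\xi',\tau(\gamma,\gamma',\lambda))$, where $\tau$ is a truncation, $\lambda=\lambda(n)$ for some $n$, and $e_K$ takes nonnegative rational values. Therefore
$$
A_K(\xi,\gamma)=\sum_{|\delta|\leq C\lambda}\Big(\sum_{\xi'}e_K(\xi,\xi',\delta)\Big)\sum_{\gamma':\ \tau(\gamma,\gamma',\lambda)=\delta}q_K^{\alpha(\gamma')},
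$$
where terms with coefficient zero are omitted. All terms are nonnegative and $A_K$ is finite, so the remaining inner sums converge. By Lemma \ref{lem:sum} they are values $\Phi_K(\gamma,(\delta,\lambda))$ of a single $\Phi$. This proves (1), with $(\delta,\lambda)$ in the role of $\delta$.
\end{proof}

\subsection{Small values of the parameters}\label{sec:small}
We next compute $A_K(\xi,\gamma)$ for small $\gamma$. For large $p_K$ we expand in digits in positive characteristic, where $k_K$ is the field of constants of $K$. Statements like the following are known for analytic structures \cite{BCN,BD}; we derive it from the axioms.

\begin{lem}\label{lem:trace}
Assume {\rm(R)}, and let $V\subset\VF\times\VF^m$ be definable. There is a ring formula $\psi$ such that each $K\in\cK$ of large positive characteristic contains an element $t$ with $\rv_1(t)=(1,1)$ and
$$
V_t\cap k_K^m=\psi(k_K).
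$$
\end{lem}

\begin{proof}
Let $\cT$ be a completion of the set of sentences true for large $p_K$, and work in a model of $\cT$. Its residue field is pseudo-finite of characteristic zero, and (P) holds with $n=1$. We write a bar for residues. If the ball $B=\rv_1^{-1}(1,1)$ contains a definable point, let $U$ consist of one such point. Otherwise let $U=B$.

\emph{Claim.} Let $\xi_1,\dots,\xi_j$ be residues which are algebraically independent over $\QQ$, and let $W\subset\VF^{1+j}\times S$ be definable. Then $W_{t,w}$ is the same for all $t\in U$ and all $w$ with $\bar w=\xi$.

For $j=0$ we may suppose that $B$ has no definable point. The finite set $C$ given by (P) then misses $B$, since otherwise the average of $C\cap B$ would be such a point. So $\rv_1(t-c)$ is constant on $B$ for all $c\in C$, as required.

For $j>0$, apply (P) to $w_j$, getting sets $C_{t,w_{<j}}$. By induction, the set of residues of the integral points of $C_{t,w_{<j}}$ does not depend on $(t,w_{<j})$. So it is definable over $\xi_{<j}$, and by (R) and (F1) it does not contain $\xi_j$. Hence $W_{t,w}$ does not depend on the lift $w_j$. It is thus defined by a formula in $t$, $w_{<j}$ and the auxiliary variable $\xi_j$, and induction applies again. The claim follows.

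Let $\Sigma(x)$ be the set of conditions ``$F(x)=0$ or $\ord F(x)=0$'', for $F\in\ZZ[X_1,\dots,X_m]$. Suppose that $x$ satisfies $\Sigma$. Choose a subtuple $w$ of $x$ such that $\bar w$ is a transcendence basis of $\QQ(\bar x)$. Each $\bar x_i$ is a simple root of $F_i(\bar w,\cdot)$ for some integer polynomial $F_i$. By $\Sigma$, the element $x_i$ is the unique root of $F_i(w,\cdot)$ with residue $\bar x_i$. So the condition $x\in V_t$ is expressed by a formula in $(t,w,\bar x)$, and the choice of this formula depends only on $\bar x$. By the claim, for $t\in U$ and $x$ satisfying $\Sigma$, the truth of $x\in V_t$ depends only on $\bar x$.

By compactness the same holds for a finite part $\Sigma_0$ of $\Sigma$. This fact, together with $\emptyset\neq U\subset B$, is a sentence of $\cT$. By (R), the condition on $\xi$
$$
\exists t\in U\ \exists x\ \big(\Sigma_0(x)\wedge\bar x=\xi\wedge x\in V_t\big)
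$$
is given by a ring formula. Tuples of constants satisfy $\Sigma$. So this formula works, with any $t\in U$, in the fields of large positive characteristic which satisfy the sentence. By compactness finitely many such sentences cover all completions. By (R) they are equivalent to ring sentences, so we can combine the formulas by cases.
\end{proof}

For a fixed prime we use a selection lemma instead.

\begin{lem}\label{lem:select}
Fix $n$ and a prime $p$. Let $\beta:Y\to\VG^l$ be definable, and let $h(y,v)\in S$ be a definable function on the set where $\rv_n(v_i)=(\beta_i(y),1)$ for $i\leq l$. There is a definable $h^\sharp:Y\to S$ such that, when $p_K=p$, each $h^\sharp(y)$ is a value of $h(y,\cdot)$.
\end{lem}

\begin{proof}
Treating one variable at a time, we may take $l=1$. Apply (P) to the graph of $h$, getting $n_0$ and sets $C_y$ of size at most $N$. Put $n_1=npN!$. For $0\leq j\leq N$, consider the balls
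$$
B_j=\rv_{n_0n_1}^{-1}(\beta(y),1+jnp)\ \subset\ B_j'=\rv_{n_1}^{-1}(\beta(y),1+jnp).
$$
The $B'_j$ are disjoint and lie in the domain of $h(y,\cdot)$. So some $B'_j$ misses $C_y$, and by \eqref{eq:rv} the function $h(y,\cdot)$ is constant on the corresponding $B_j$. Let $h^\sharp(y)$ be its value on the first $B_j$ on which it is constant.
\end{proof}

We now make a particular choice in Proposition \ref{prop:count}. Write $z=(y,x)$, with $y$ auxiliary and $x\in K^l$. Apply Lemma \ref{lem:cell} to a set recording $Z$, $W_z$ and $r(z)$. Collect $y$, $\rho_y(x)$ and $r(z)$ into one map $(s,\gamma):Z\to R\times\VG^b$, which we call a \emph{chart}. Put $u_i(z)=x_i-c_i(y,x_{<i},\eta(y,x))$, and number the coordinates so that
$$
\rv_n(u_i(z))=(\gamma_i(z),s_i(z))\quad(i\leq l),\qquad \gamma_b(z)=r(z).
$$
Let $(\xi,\gamma')$ be a value of the chart, and let $u\in K^l$ satisfy $\rv_n(u_i)=(\gamma'_i,\xi_i)$. By Lemma \ref{lem:cell}(2), the fiber over $(\xi,\gamma')$ contains a unique point $z$ with $u(z)=u$. We denote it by $z[\xi,\gamma',u]$.

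\begin{prop}\label{prop:small}
Let $A_K$ be the function attached to a chart.
\begin{enumerate}
\item Assume {\rm(R)} and fix $\gamma'\in\ZZ^b$. There is a ring formula $Y$ such that $A_K(\xi,\gamma')=\#Y_\xi(k_K)$ for large $p_K$ and all $\xi$.
\item Fix a prime $p$. Let $\gamma':Z\to\VG^b$ be definable, with $|\gamma'(z)|\leq C\lambda(n')$ for fixed positive integers $C,n'$. There is a residual family $Q$ over $Z$ such that $A_K(s(z),\gamma'(z))=\#Q_{K,z}$ when $p_K=p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop:count}(2) and (R), it suffices to treat $K$ of positive characteristic. Put $r'=\gamma'_b$. If $r'\leq0$ then $A_K(\cdot,\gamma')=0$, so let $r'\geq1$. For $v\in K^{dr'}$, put $\iota_t(v)=(\sum_{0\leq j<r'}v_{ij}t^j)_{i\leq d}$.

Let $V$ be the definable set of $(t,w,v,v')$ such that $w$ is integral, the point
$$
z=z[\bar w,\gamma',(w_it^{\gamma'_i})_{i\leq l}]
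$$
is defined, and $\iota_t(v)\sim_z\iota_t(v')$. Take $\psi$ and $t$ from Lemma \ref{lem:trace}, and let $w=\xi$ be a tuple of constants. Since $\rv_1(t)=(1,1)$, the point $z$ is defined exactly when $(\xi,\gamma')$ is a value of the chart, and then $r(z)=r'$. Also $\iota_t$ induces a bijection from $k_K^{dr'}$ to $(\cO_K/\cM_K^{r'})^d$. So $\psi(\xi,\cdot,\cdot)$ is an equivalence relation with $A_K(\xi,\gamma')$ classes. Apply Lemma \ref{lem:ff}.

(2) Put $N=(pn')^C$, so that $C\lambda(n')\leq\lambda(N)$ when $p_K=p$. On the set $Z_0$ where $r(z)\leq\lambda(N)$, reducing $\sim_z$ modulo $N\cM_K$ gives a residual family $Q'$ with $\#Q'_z=a_{K,z}$. By Corollary \ref{cor:aux}, $Q'_z$ depends only on $h(z)$, for a definable $h:Z_0\to S$.

Let $Q_z$ be empty if $(s(z),\gamma'(z))$ is not a value of the chart. Otherwise, for any $v$ with $\rv_n(v_i)=(\gamma'_i(z)-\gamma_i(z),1)$, the point
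$$
z'(z,v)=z[s(z),\gamma'(z),(u_i(z)v_i)_{i\leq l}]
$$
is defined. (If $u_i(z)=0$, then $s_i(z)=0$, which forces $\gamma'_i(z)=0$.) This point lies in $Z_0$, and $a_{K,z'}=A_K(s(z),\gamma'(z))$. Apply Lemma \ref{lem:select} to $h(z'(z,v))$, and let $Q_z$ be the member of $Q'$ determined by $h^\sharp(z)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Take a chart $(s,\gamma)$. Take $\Phi$, $C$, $n$ from Proposition \ref{prop:count}(1), and put $\Lambda=C\lambda(n)$. The formula of Proposition \ref{prop:interp} passes by linearity to $A_K(\xi,\cdot)$. Hence
$$
a_{K,z}=\sum_i\kappa_{i,K}(\gamma(z),\Lambda)\,A_K\big(s(z),g_i(\gamma(z),\Lambda)\big).
$$
The first factors lie in $\cP(Z)$. For large $p_K$ we have $\Lambda=C$, so the $g_i$ take finitely many values. By Proposition \ref{prop:small}(1), the second factors are then counted by plain residual families. For each of the finitely many remaining primes, use Proposition \ref{prop:small}(2). The conditions $p_K=p$ are definable, so these families can be combined by cases.
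\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Let $W$ be as in Proposition \ref{prop:count}. Apply Corollary \ref{cor:aux} to the family $W_y\subset\NN\times S$, getting a map $(s,\gamma)$ on $Y$. We may use $(y,m)\mapsto(s(y),\gamma(y),m)$ in Proposition \ref{prop:count}. Thus $m\mapsto a_{K,(y,m)}$ is a linear combination of functions $\Phi_K(\gamma(y),m,\delta)$ with $|\delta|\leq C\lambda(n)$. By Lemma \ref{lem:rec}, the product of the series with $\prod_{a=-e}^e(1-q_K^aT^D)^e$ is a polynomial, of degree at most
$$
\Delta(y)=\max_j|\ell_j(\gamma(y))|+C'\lambda(n)
$$
for a constant $C'$.

The factors with $a<0$ can be omitted, as in Fatou's lemma. Indeed, the product of the series with the other factors has integer coefficients, so it is analytic on the open unit disc of $\mathbb C_{p_K}$. All zeros of the factors with $a<0$ lie in this disc. Hence the polynomial above is divisible by the product of these factors.
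\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Take $Y$ to be a point in the previous proof. Then the $\ell_j$ are constants, and $\Delta\leq N(1+\ord N)$ for a suitable multiple $N$ of $n$.

For large $p_K$ the degree is at most $N$. The coefficients are then fixed $\ZZ[q_K]$-linear combinations of $a_{K,0},\dots,a_{K,N}$. So it suffices to show that each $a_{K,m}$ is the point count of a ring formula. For $Z=\NN$, the map $m\mapsto(m,r(m))$ is a chart. For fixed $m$, the value $r(m)$ is bounded by Remark \ref{rem:split}. Thus $a_{K,m}=\sum_jA_K(m,j)$, with $j$ in a fixed finite set, and Proposition \ref{prop:small}(1) applies to each term.
\end{proof}

In the main examples, bounded ramification also removes the quotients at the small primes.

\begin{prop}\label{prop:unram}
Let $\cL$ be $\LgDP$ or $\Lan$, and fix $e\geq1$. In Main Theorem \ref{main2}, the $Q_i$ can be taken plain in all $p$-adic fields of ramification index at most $e$. For unramified $K$ with $\varpi=p_K$, one formula \eqref{eq:new} holds for all $p_K$.
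\end{prop}

\begin{proof}
Only finitely many pairs of a prime $p$ and a ramification index remain; fix one. By Corollary \ref{cor:aux} and Remark \ref{rem:split}, any residual family is pulled back, along a definable map, from a residual family over some $R$. Each $\cross_n$ is now supported on a fixed finite interval. By the proof of Theorem \ref{thm:ex}, the latter family is therefore definable from the rings $\RF_n$, their reduction maps and the classes of $\varpi$.

Expansion in powers of $\varpi$ with Teichm\"uller digits is a definable bijection $\RF_n\to k_K^{\lambda(n)}$. By the formulas for Witt vectors, the ring operations become ring-definable in $k_K$, with finitely many digits of $p$ as parameters. These digits are definable, so Lemma \ref{lem:ff} gives the first assertion.

If $\varpi=p$, no parameters are needed. For fixed $m$ the level $r(m)$ is bounded, so $a_{K,m}$ is counted by a residual family over a point, and hence by a ring formula. Finally $N(1+\ord N)$ is bounded over all unramified fields. After enlarging $N$, we conclude as in the proof of Main Theorem \ref{main1}.
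\end{proof}

\end{document}
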